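# W-geometry and Isomonodromic Deformations at Finite Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The higher times of the monodromy preserving equations, which deform the $W$-structure of a Riemann curve, have so far been treated formally. We construct solutions at finite values of these times, for any rank, genus and order $k$. After a Fourier transform the hierarchy closes into a finite system, which has the Painlevé property and a tau-function. The perturbation series is the Taylor series of the solution. It always diverges, and its terms grow exactly as $\nu!^{\,k-1}$, up to exponential factors. At the critical level we solve the generalized Hitchin equation exactly. On the sphere its perturbation series converges to an algebraic function of the times.

## 1 Introduction

Consider a Fuchsian system
$$(\kappa\partial+L)\Psi=0,\qquad L=\sum_{a=1}^n\frac{p_a}{z-x_a}.$$
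Moving the poles at fixed monodromy gives the Schlesinger equations. Their solutions are meromorphic on the universal cover of the space of times and have a tau-function [5, 6].

A displacement of the poles is a deformation $\bar\partial\to\bar\partial+\mu\partial$. Olshanetsky [1], continuing [2], took as new times the deformations $\bar\partial+\sum_{j\le k}\mu_j\partial^j$ of $W$-geometry. He derived their linear system, and in the limit $\kappa\to0$ a nonlinear generalized Hitchin equation (GHE). For $k>1$ the existence of solutions and of a tau-function remained open, and the GHE was treated only by a series in the $\mu_j$. Other links between $W$-geometry and flat bundles are studied in [3, 4]. As far as we know, these questions have not been answered there or elsewhere.

We represent a $W$-structure by transition operators $\exp(\kappa^{-1}\sum_jt_{j,a}(\kappa\partial)^j)$. On any curve such operators realize all tangent directions to the $W$-moduli (Proposition 2.1). The results are as follows.

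- For purely imaginary times, small or generic, the deformed linear problem has a unique solution (Theorems 3.1 and 4.1).
- The solution is governed by a finite system of Jimbo–Miwa–Ueno type. The solution of that system is meromorphic on the universal cover of the space of complex times with distinct $t_{k,a}$, and it has a tau-function (Theorem 4.1, Proposition 4.1).
- For $\kappa\ne0$ the perturbation series diverges for every initial condition, and we find its exact Gevrey order (Theorems 3.1 and 4.2).
- For $\kappa=0$ the GHE is solved by algebraic curves and line bundles. On the sphere we give a theta-function formula and prove convergence (Theorem 5.1).

We assume non-resonant exponents for $\kappa\neq0$, a bundle off the theta-divisor if $\kappa\ne0$ and $g>0$, and a generic initial Higgs field for $\kappa=0$. Our GHE is the actual limit of the constraint of [1]. It differs from the equation printed there, as explained in Section 5.

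The tools have a long history. The Laplace transform of Fuchsian systems is due to Birkhoff and Balser–Jurkat–Lutz [7]. Its compatibility with the usual times is Harnad's duality [8], extended in [9]. The undeformed dual system is a known reduction of the $n$-wave hierarchy [10], and Riemann–Hilbert problems with oscillating jumps are familiar from inverse scattering [11]. We also use direct images as in [12], Krichever's hodograph equations [13], and the characteristics of the matrix Hopf equation [14]. The new step is to identify the $W$-times with times that raise the Poincaré rank of the dual system, and to control this singular perturbation.

## 2 W-structures as transition operators

**1. The linear problem.** The system [1, (3.25), (3.26)] is
$$(\kappa\partial+L)\Psi=0,\qquad\Big(\bar\partial+\frac1\kappa\sum_{j=1}^k\mu_j\sum_{l<j}\binom jl\tilde L^{(l)}(\kappa\partial)^{j-l}+\bar L\Big)\Psi=0,$$
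where $\tilde L^{(j)}=(\kappa\partial+L)^j1$. Put $Y=\Psi^{-1}$. Then $(\kappa\partial)^jY=Y\tilde L^{(j)}$, and the Leibniz rule for $(\kappa\partial)^j(Y\Psi)=0$ turns the system into
$$\kappa\partial Y=YL,\qquad \bar\partial Y+\frac1\kappa\sum_j\mu_j(\kappa\partial)^jY=Y\bar L. \tag{2.1}$$

Let $\chi_a$ be a cut-off function equal to 1 near $x_a$, and let
$$\mu_j=\sum_at_{j,a}\bar\partial\chi_a,\qquad P_a(\lambda)=\sum_{j=1}^kt_{j,a}\lambda^j,\qquad k\ge2 .$$
For $\bar L=0$ and to first order in $t$, equation (2.1) relates the values of $Y$ on the two sides of the support of $\bar\partial\chi_a$ by
$$Y_{\rm out}=\exp\big(\kappa^{-1}P_a(\kappa\partial)\big)\,Y_{\rm in}. \tag{2.2}$$
We take (2.2) as the definition of the times to all orders. Thus $t_{1,a}$ moves the pole to $x_a-t_{1,a}$, as in [1]. Until Section 5 we set $\kappa=1$, by rescaling $L$ and $t$.

Formal solutions of (2.2) give exact formal solutions of (2.1). Indeed, let $\mathcal U=\sum_l(-\chi_a)^lP_a(\partial)^l/l!$. Then $\mathcal UY_{\rm out}$ interpolates between $Y_{\rm in}$ and $Y_{\rm out}$. It solves (2.1) with
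$$\sum_j\mu_j\partial^j=-(\bar\partial\,\mathcal U)\,\mathcal U^{-1}=\bar\partial\chi_a\,P_a(\partial)+O(t^2),$$
where the correction includes operators of order higher than $k$.

**2. The perturbation series.** Fix a system of rank $r$,
$$\partial Y^0=Y^0L^0,\qquad L^0=\sum_{a=1}^n\frac{p_a}{z-x_a},\qquad\sum_ap_a=0 . \tag{2.3}$$
We assume it is *non-resonant*: each $p_a$ is nonzero and diagonalizable, and no two numbers in $\{0\}\cup\operatorname{spec}p_a$ differ by a nonzero integer.

After a rotation of $z$ we have $\operatorname{Re}x_1<\dots<\operatorname{Re}x_n$. Cut the plane downwards from each $x_a$ and normalize $Y^0(+i\infty)=1$. Then
$$Y^0=C_a(z-x_a)^{\Theta_a}T_a(z),\qquad-\tfrac\pi2<\arg(z-x_a)<\tfrac{3\pi}2,$$
with $\Theta_a$ diagonal and $T_a$ holomorphic and invertible at $x_a$.

Let $\theta_\alpha$, $\alpha\in I_a$, be the nonzero entries of $\Theta_a$. Denote the corresponding rows of $C_a^{-1}$ and $T_a(x_a)$ by $c^\alpha$ and $w_\alpha$. Denote the corresponding columns of $C_a$ and $T_a(x_a)^{-1}$ by $c_\alpha$ and $v_\alpha$. Rows with exponent zero will be called *passive*.

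A *formal solution* is a series $Y=Y^0Q$, $Q=1+\sum_{\nu\ge1}Q_\nu$, such that $(Y^0)^{-1}e^{-P_a(\partial)}Y$ is regular at $x_a$ for each $a$. Here $Q_\nu$ is homogeneous of degree $\nu$ in $t$, rational in $z$ with poles only at the $x_a$, and zero at infinity. The monodromy of $Y$ is therefore that of $Y^0$.

The condition says that $e^{-P_a(\partial+L^0)}Q$ is regular at $x_a$. This gives the principal parts of $Q_\nu$ in terms of the earlier coefficients. So the formal solution exists and is unique, and $Q_\nu$ has poles of order at most $k\nu$.

**3. Curves of arbitrary genus.** Let $\Sigma$ be a curve of genus $g$ with a divisor $D$ of marked points. Let $E$ be a bundle of rank $N$ and degree 0, with a connection that has non-resonant simple poles on $D$. Assume that $H^0(E\otimes K^{1/2})=0$ for some spin structure.

Call a meromorphic function $z$ on $\Sigma$ *simple* if its poles and critical points are simple, and its values at the critical and marked points are finite and pairwise distinct. Call these values $x_a$, and let $d=\deg z$.

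The direct image $z_*(E\otimes K^{1/2})$ has no cohomology, so $z_*(E\otimes K^{1/2})\otimes\mathcal O(1)$ is trivial of rank $r=Nd$. Declaring $\sqrt{dz}$ flat gives it a connection of the form (2.3). At a critical point $z-x_a=w^2$, and $f(w)\sqrt{dw}=f(w)(2w)^{-1/2}\sqrt{dz}$. Hence the nonzero exponents there are $\pm\frac14$, and the system is non-resonant.

The columns of $Y$ are now sections of $E\otimes K^{1/2}$, written in a flat frame and reglued by $e^{P_a(\partial/\partial z)}$ at the critical and marked points. On the other sheets this regluing has no effect. The sections have prescribed simple poles at the poles of $z$, and this normalization replaces the choice of $\bar L$. So everything proved below for (2.3) applies to $\Sigma$.

The tangent space to the $W$-moduli in [1] is $\bigoplus_{j\le k}H^1(\Sigma,K^{-j}(-jD))$.

**Proposition 2.1.** *For every $k$ there is a simple function $z$ such that the cocycles $(\partial/\partial z)^j$, placed at its critical points, span $H^1(\Sigma,K^{-j}(-jD))$ for all $1\le j\le k$.*

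*Proof.* By Serre duality, we need the functionals $\omega\mapsto\operatorname{Res}\,\omega/(dz)^j$ at the critical points to have no common kernel on $H^0(K^{j+1}(jD))$.

Take a function $z_0$ with at least $2g+1$ poles, all simple and outside $D$. Choose points $y_b\notin D$ where $dz_0\ne0,\infty$, more numerous than $\deg K^{j+1}(jD)$ for all $j\le k$. Let $D'$ be the sum of the $y_b$ and the poles of $z_0$. Take $h\in H^0(\mathcal O(D'))$ with a pole at every $y_b$, and put $z=z_0+\varepsilon h$.

In the coordinate $w=z_0-z_0(y_b)$ we have $h=\gamma_b/w+O(1)$. Substituting $w=\eta u$ with $\eta^2=\varepsilon\gamma_b$ gives $dz/dw=1-u^{-2}+O(\varepsilon)$. At the critical point near $u=1$,
$$\lim_{\varepsilon\to0}\eta^{-1}\operatorname{Res}\frac{\omega}{(dz)^j}=\omega(y_b)\operatorname*{Res}_{u=1}\frac{du}{(1-u^{-2})^j}=\frac12\binom{j-\frac12}{j-1}\omega(y_b).$$
The constant is nonzero, and the evaluations at the $y_b$ have no common kernel. So the required property holds for small $\varepsilon$. It survives a small change of $z$ in $H^0(\mathcal O(D'))$. Since $D'$ is reduced and very ample, a generic function in this space is simple. $\square$

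## 3 Solutions at finite times

**1. The problem.** The lines $\operatorname{Re}z=\operatorname{Re}x_a$ divide the plane into strips $\Pi_0,\dots,\Pi_n$, where $\Pi_0$ and $\Pi_n$ are half-planes. A holomorphic function on a strip or half-plane is *moderate* if it is bounded by a polynomial in $|z|$ and in the inverse distance to the boundary. Such a function on $\Pi_a$ has a distributional Fourier transform
$$\hat f(\lambda)=\int e^{-\lambda z}f(z)\,d\operatorname{Im}z,\qquad f(z)=\frac1{2\pi}\int_{\mathbf R}e^{\lambda z}\hat f(\lambda)\,d\lambda .$$

We use two standard facts [15, §§3.1, 7.4]. A tempered distribution is supported on a half-line starting at 0 exactly when its transform is the boundary value of a moderate function in the corresponding half-plane. Two holomorphic functions with the same boundary values from opposite sides of an interval continue each other. In particular, $\hat f$ is supported in $\lambda\ge0$ for $\Pi_0$, and in $\lambda\le0$ for $\Pi_n$.

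We also need the following observation.

**(G)** Let $h$ be holomorphic in a punctured neighbourhood of $0$ or $\infty$, and moderate on both sides of a line through $0$. Then $h$ is meromorphic at that point. Indeed, $\log|h(z)|$ is at most its mean over the disc of radius $|z|/2$ about $z$, and this mean is at most $C|\log|z||$.

In this section all $t_{j,a}$ are *purely imaginary*. Then $|e^{P_a(\lambda)}|=1$ on $\mathbf R$, and the multiplier $e^{\pm P_a(\lambda)}$ defines an operator $e^{\pm P_a(\partial)}$ on moderate functions.

**Problem W$(t)$.** Find moderate matrices $Y=Y_a$ on the strips $\Pi_a$ such that:

1. for each $a$, the matrix $(Y^0)^{-1}e^{-P_a(\partial)}Y$ extends holomorphically from $\Pi_{a-1}\cup\Pi_a$ across the line through $x_a$;
2. $Y-Y^0$ is square integrable on every vertical line inside a strip.

This is (2.2) with the connection matrices $C_a$ and the exponents $\Theta_a$ held fixed.

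**2. The Fourier transform.** Powers of $\lambda$ are taken with $|\arg\lambda|\le\pi$.

**Lemma 3.1.** *Let $f_{\rm l},f_{\rm r}$ be moderate in strips to the left and right of the vertical line through $x$. Let $\theta\notin\mathbf Z$, and define $F^\pm$ by*
$$\hat f_{\rm r}=F^--F^+,\qquad\hat f_{\rm l}=F^--e^{2\pi i\theta}F^+ .$$
*The following are equivalent:*

*(a) $(z-x)^{-\theta}f_{\rm l}$ and $(z-x)^{-\theta}f_{\rm r}$ are restrictions of one function $h$ holomorphic across the line;*

*(b) $e^{x\lambda}F^\pm$ are boundary values of moderate functions in $\pm\operatorname{Im}\lambda>0$, which are $O(\lambda^{-\theta-1})$ at infinity on the imaginary axis.*

*In this case $e^{x\lambda}F^\pm=-i\Gamma(\theta+1)\lambda^{-\theta-1}(h(x)+O(1/\lambda))$ on that axis.*

*Proof.* Let $x=0$ and $e=e^{2\pi i\theta}$. Then $F^-$ and $-F^+$ are the transforms of the distributions $(ef_{\rm r}-f_{\rm l})/(e-1)$ and $(f_{\rm l}-f_{\rm r})/(e-1)$ on the line. The extension property in (b) says that these are supported on the upper and lower half-lines respectively. Equivalently, $h$ is holomorphic away from 0.

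By (G), $h=\sum_{l\ge l_0}h_lz^l$. Watson's lemma gives
$$F^\pm\sim-i\sum_lh_l\,\Gamma(\theta+l+1)\lambda^{-\theta-l-1}.$$
So the bound in (b) holds exactly when $h$ has no pole. $\square$

Put $e_\alpha=e^{2\pi i\theta_\alpha}$. For a moderate collection $Y=(Y_a)$, define matrices $F^\pm[Y]$ with $m=\sum|I_a|$ rows by
$$c^\alpha\hat Y_a=F^-_\alpha-F^+_\alpha,\qquad c^\alpha\hat Y_{a-1}=F^-_\alpha-e_\alpha F^+_\alpha\qquad(\alpha\in I_a).$$
Suppose the passive rows of $C_a^{-1}\hat Y_a$ and $C_a^{-1}\hat Y_{a-1}$ agree, as they do under condition 1. Then
$$\hat Y_a-\hat Y_{a-1}=\sum_{\alpha\in I_a}c_\alpha(e_\alpha-1)F^+_\alpha . \tag{3.1}$$
Sum these relations, using $\hat Y_n=0$ for $\lambda>0$ and $\hat Y_0=0$ for $\lambda<0$. We get $F^-=SF^+$ on $\mathbf R\setminus0$, where for $\alpha\in I_a$, $\beta\in I_b$
$$S_{\alpha\beta}=\delta_{\alpha\beta}+c^\alpha c_\beta(e_\beta-1)\times\begin{cases}-1,&\lambda>0,\ b>a,\\ \ \ 1,&\lambda<0,\ b\le a,\\ \ \ 0,&\text{otherwise.}\end{cases} \tag{3.2}$$

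Let $E_a$ be the projector of $\mathbf C^m$ onto the block $I_a$, and put
$$\Theta=\operatorname{diag}(\theta_\alpha),\quad X=\sum x_aE_a,\quad P=\sum P_aE_a,\quad\xi=P(\lambda)-X\lambda=\sum\xi_aE_a .$$
For $\lambda>0$, $S$ is block upper triangular with diagonal 1. For $\lambda<0$, it is block lower triangular with diagonal $e^{2\pi i\Theta}$.

**3. The dual problem.** Let $V$ have columns $\theta_\alpha v_\alpha$, let $\tilde V$ have rows $w_\alpha$, and put $B=\tilde VV$. Then $L^0=V(z-X)^{-1}\tilde V$. Since $V\tilde V=\sum p_a=0$, we have $B^2=0$.

The matrix $U=Y^0V(z-X)^{-1}$ satisfies
$$\partial Y^0=U\tilde V,\qquad\partial\big(U(z-X)\big)=UB .$$
The passive rows of $C_a^{-1}U$ are regular at $x_a$, and the $\beta$-th entry of $c^\alpha U$ is $(z-x_a)^{\theta_\alpha-1}(\theta_\alpha\delta_{\alpha\beta}+O(z-x_a))$. Therefore $\Phi^0_\pm=F^\pm[U]$ satisfy
$$\partial_\lambda\Phi^0_\pm=-\Phi^0_\pm(X+B/\lambda),\qquad\Phi^0_-=S\Phi^0_+,\qquad\Phi^0_\pm\sim\Gamma e^{-X\lambda}\lambda^{-\Theta}(1+O(1/\lambda)), \tag{3.3}$$
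with $\Gamma=\operatorname{diag}(-i\Gamma(\theta_\alpha+1))$. This is the transform of [7].

The rows of $\Phi^0_\pm$ are regularized Laplace integrals along vertical rays, and these rays can be turned slightly. So the expansion holds in sectors containing the closed half-planes. Since $B$ is nilpotent,
$$\Phi^0_\pm=K_\pm\lambda^{-B}Z^0(\lambda),$$
with $K_\pm$ constant, $Z^0$ entire and $Z^0(0)=1$.

**Problem D$(t)$.** Find an entire matrix $Z(\lambda)$ such that
$$\Phi_\pm:=K_\pm\lambda^{-B}Z=\Gamma e^{\xi}\lambda^{-\Theta}(1+o(1))\qquad(\lambda\to\infty,\ \pm\operatorname{Im}\lambda\ge0).$$

Note that $\operatorname{tr}\Theta=\operatorname{tr}B=0$. By Liouville's theorem, a solution is everywhere invertible and is unique.

**Proposition 3.1.** *If D$(t)$ is solvable, then W$(t)$ has exactly one solution. It is*
$$Y_a=Y^0+\frac1{2\pi}\Big(\int_{-\infty}^0\sum_{b\le a}-\int_0^\infty\sum_{b>a}\Big)\sum_{\beta\in I_b}c_\beta(e_\beta-1)f^+_\beta(\lambda)\,e^{\lambda z}\,d\lambda, \tag{3.4}$$
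*where $f^\pm=\lambda^{-1}\big(\Phi_\pm Z(0)^{-1}-\Phi^0_\pm\big)\tilde V$.*

*Proof.* We have $f^-=Sf^+$, and $f^\pm=O(\log|\lambda|)$ at zero. For $\beta\in I_b$, the row $e^{x_b\lambda}f^+_\beta$ grows at most polynomially on $\mathbf R$. So (3.4) is moderate in $\Pi_a$, and condition 2 follows from Plancherel's theorem.

By (3.2), $F^\pm[Y-Y^0]=f^\pm$, and the passive rows have no jump. Also $\lambda F^\pm[Y^0]=F^\pm[\partial Y^0]=\Phi^0_\pm\tilde V$. Hence $F^\pm[Y]$ are the boundary values of $\lambda^{-1}\Phi_\pm Z(0)^{-1}\tilde V$. After multiplication by $e^{-P}$, their rows satisfy (b) of Lemma 3.1. This gives condition 1.

Let $\delta Y$ be the difference of two solutions. Then $F^\pm[\delta Y]$ are locally square integrable on $\mathbf R$. By Lemma 3.1 and (3.2), the matrices $\Phi_\pm^{-1}F^\pm[\delta Y]$ form a single function, holomorphic in $\mathbf C\setminus0$ and moderate in both half-planes. By (G) it is a Laurent polynomial. It is integrable on $\mathbf R$ near 0 and tends to zero along the imaginary axis, so it vanishes.

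By (3.1), the transforms of all the $\delta Y_a$ now coincide. They vanish for $\lambda>0$ and for $\lambda<0$, and they are locally square integrable. Hence $\delta Y=0$. $\square$

**4. Small times and the perturbation series.**

**Theorem 3.1.** *(i) Problem W$(t)$ has a unique solution for all small imaginary $t$. It is smooth in $t$, and on compact subsets of the strips*
$$\|\partial_t^\nu Y\|\le C^{|\nu|+1}|\nu|!^{\,k}.$$
*Its Taylor series at $t=0$ is the formal solution $Y^0Q$.*

*(ii) The exponent is exact. If some $t_{k,a}\ne0$, then on any disc $\sup\|Q_\nu\|\ge c^\nu\nu!^{\,k-1}$ with $c>0$. The homogeneous terms $L_\nu$ of $L=Y^{-1}\partial Y$ admit no bound $C^\nu\nu!^\sigma$ with $0\le\sigma<k-1$ on any disc.*

*Proof.* (i) Put $\Phi_\pm=e^P\Phi^0_\pm R_\pm$. The relation $\Phi_-=S\Phi_+$ becomes $R_-=JR_+$, where
$$J=1+\sum_{a\ne b}(e^{P_b-P_a}-1)J_{ab},\qquad J_{ab}=(\Phi^0_-)^{-1}E_aSE_b\Phi^0_+ .$$
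By (3.3) and the triangular form of $S$, the matrices $J_{ab}$ and $J'_{ab}$ decay exponentially on $\mathbf R$. At zero, $J_{ab}$ and $\lambda J'_{ab}$ are $O(\log^2|\lambda|)$.

A nonzero $t$-derivative of $e^{P_b-P_a}$ of order $|\nu|\ge1$ equals $\pm\lambda^le^{P_b-P_a}$ with $1\le l\le k|\nu|$. Let $\mathcal H$ be the Banach algebra of matrices $f$ with $f,f'\in L^2(\mathbf R)$. It follows that $J-1$ is a smooth $\mathcal H$-valued function of $t$, vanishing at $t=0$, and
$$\|\partial_t^\nu(J-1)\|_{\mathcal H}\le C_1^{|\nu|+1}(k|\nu|)!\le C_2^{|\nu|+1}|\nu|!^{\,k}.$$

The Cauchy operators $\mathsf C_\pm$ are bounded on $\mathcal H$. For small $t$, a Neumann series solves
$$R_\pm=1+\mathsf C_\pm\rho,\qquad\rho=(1-J)R_+ .$$
The matrices $R_\pm$ are Hölder continuous with exponent $\frac12$ in the closed half-planes, with norms controlled by $\|\rho\|_{\mathcal H}$, and they tend to 1 at infinity. They depend analytically on $J$, so they obey Gevrey bounds of the same order.

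The matrix $Z=\lambda^BK_\pm^{-1}\Phi_\pm$ has no jump. It tends to $R_+(0)$ at zero, because $e^P=1+O(\lambda)$. Thus $Z$ solves D$(t)$, and Proposition 3.1 applies. Now
$$f^+=\Big(\frac{e^P-1}\lambda\,\Phi^0_+R_++\Phi^0_+\,\frac{R_+-R_+(0)}\lambda\Big)R_+(0)^{-1}\tilde V .$$
Its $t$-derivatives are $O(|\lambda|^{-1/2}\log|\lambda|)$ at zero, and the integrand of (3.4) decays exponentially. Differentiation under the integral gives the stated bound.

The Taylor coefficients of $R_\pm$ are bounded in the half-planes. So the verification in Proposition 3.1 applies to the Taylor series of $Y$ term by term, and this series satisfies conditions 1 and 2 formally. So does $Y^0Q$. The lowest nonzero term of their difference would solve the homogeneous problem W$(0)$, which contradicts uniqueness.

(ii) Let $\zeta=z-x_a$ and $\alpha\in I_a$. Formally $c^\alpha Y=e^{P_a(\partial)}\zeta^{\theta_\alpha}(w_\alpha+O(\zeta)+O(t))$, with a regular factor in brackets. The most singular term of degree $\nu$ in $t$ is
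$$\frac{t_{k,a}^\nu}{\nu!}\,\theta_\alpha(\theta_\alpha-1)\cdots(\theta_\alpha-k\nu+1)\,\zeta^{\theta_\alpha-k\nu}w_\alpha .$$
Since $\theta_\alpha\notin\mathbf Z$, the polynomial $Q_\nu\prod_b(z-x_b)^{k\nu}$ has norm at least $c_1^\nu\nu!^{\,k-1}$ at $x_a$. Its degree is at most $nk\nu$, so this norm is at most $C^\nu$ times its supremum on a given disc. This proves the first claim.

The forms $L_\nu dz$ are rational, regular at infinity, and have poles of order at most $k\nu+1$. By the same polynomial estimate, a bound $C^\nu\nu!^\sigma$ on a disc extends to a path from infinity to that disc. Integrating $\partial Y=YL$ along the path gives such a bound for $Q_\nu$. Hence $\sigma\ge k-1$. $\square$

The moments of $\rho$ are smooth in $t$. So along the imaginary axis
$$\Phi_\pm\sim\Gamma e^\xi\lambda^{-\Theta}G,\qquad G=1+\sum_{l\ge1}G_l(t)\lambda^{-l}, \tag{3.5}$$
with $G_l$ smooth near $t=0$.

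## 4 Closed equations and the Painlevé property

**1. Stokes problems.** Let $\mathcal T\subset\mathbf C^{nk}$ be the set of complex times with pairwise distinct $t_{k,a}$. Its imaginary points form convex cones, one for each ordering of the $\operatorname{Im}t_{k,a}$. We call them *chambers*.

A *Stokes problem* consists of increasing angles $\varphi_l$ and constant invertible matrices $K_l$, $l\in\mathbf Z$, such that for some period $p$
$$\varphi_{l+p}=\varphi_l+2\pi,\qquad K_{l+p}=e^{-2\pi i\Theta}K_le^{2\pi iB}.$$
It is *admissible* at $t$ if $K_lK_{l-1}^{-1}-1$ has nonzero blocks $(a,b)$ only where $\operatorname{Re}\big((t_{k,b}-t_{k,a})e^{ik\varphi_l}\big)<0$. This is an open convex condition on $t$. A *solution* is an entire matrix $Z$ such that
$$\Xi_l:=\lambda^\Theta e^{-\xi}\Gamma^{-1}K_l\lambda^{-B}Z\to1\qquad(\lambda\to\infty,\ \varphi_l\le\arg\lambda\le\varphi_{l+1}).$$

The next lemma follows the usual argument [6, 17].

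**Lemma 4.1.** *Let a Stokes problem be admissible on a connected open set of times, and solvable at one point of it. Then it is solvable off an analytic hypersurface, and $Z$ is meromorphic in $t$. Off the hypersurface, the $\Xi_l$ have a common expansion $G$ in powers of $1/\lambda$, locally uniformly in $t$.*

*Proof.* The jumps of $\Xi$ on the rays are analytic and equal to $1+O(e^{-c|\lambda|^k})$, locally uniformly in $t$. Keep them only for $|\lambda|\ge\varrho$, with $\varrho$ large. A Neumann series in $L^2$ solves this truncated problem. Its solution $\Xi^\infty$ is holomorphic in $t$, close to 1 for $|\lambda|\ge2\varrho$, and has a full expansion at infinity.

The matrix $\Delta=\lambda^BK_l^{-1}\Gamma e^\xi\lambda^{-\Theta}\Xi_l^\infty$ is single-valued and holomorphic for $|\lambda|\ge2\varrho$, and $\det\Delta$ has winding number zero. The problem is now to find $Z_-$, holomorphic for $|\lambda|\ge2\varrho$ with $Z_-(\infty)=1$, such that $Z=\Delta Z_-$ is entire. This is a Birkhoff factorization, since any solution is invertible by Liouville's theorem.

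Solvability is thus equivalent to the invertibility of a Toeplitz operator of index zero that is holomorphic in $t$. By the analytic Fredholm theorem, the exceptional set is locally the zero set of a holomorphic function, and the inverse is meromorphic unless that function vanishes identically. Connectedness and solvability at one point exclude this. $\square$

We also use the classical existence theorem at an irregular singular point [16].

**(S)** Let $t\in\mathcal T$, and let a rational system $\partial_\lambda\Phi=\Phi A$ have a formal solution $\Gamma e^\xi\lambda^{-\Theta}G$. If the numbers $\operatorname{Re}(t_{k,a}e^{ik\varphi})$ are distinct, exactly one solution has this expansion in an open sector containing $\varphi\le\arg\lambda\le\varphi+\pi/k$. If the data are holomorphic in parameters, so is this solution, and the expansion is locally uniform.

**2. Equations of motion.** Given the solution of an admissible Stokes problem, put $\Phi=K_l\lambda^{-B}Z$ and
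$$A=\Phi^{-1}\partial_\lambda\Phi,\qquad M_{j,a}=\Phi^{-1}\partial_{j,a}\Phi,\qquad\partial_{j,a}=\partial/\partial t_{j,a}.$$
These do not depend on $l$, and $\lambda A$ and $M_{j,a}$ are entire in $\lambda$. Let $\tilde E_a=G^{-1}E_aG$, and let $(\cdot)_+$ and $(\cdot)_-$ denote the polynomial part and the remainder. The expansion at infinity gives
$$A=G^{-1}(\xi'-\Theta/\lambda)G+G^{-1}G'=\sum_{l=-1}^{k-1}A_l\lambda^l,\qquad A_{k-1}=k\sum_at_{k,a}E_a,\qquad A_{-1}^2=0, \tag{4.1}$$
$$M_{j,a}=(\lambda^j\tilde E_a)_+,\qquad\partial_{j,a}G=-G\,(\lambda^j\tilde E_a)_- . \tag{4.2}$$

The series $G$ is recovered from $A$. Write $G=G_{\rm d}G_{\rm o}$, with $G_{\rm d}$ block diagonal and $G_{\rm o}-1$ block off-diagonal. The recursion for $G_{\rm o}$ inverts only $\operatorname{ad}A_{k-1}$ on the off-diagonal blocks. Since $\xi$ is scalar on each block, the recursion for $G_{\rm d}$ divides only by the nonzero constants $l+\theta_\alpha-\theta_\beta$, where $l\ge1$ and $\alpha,\beta\in I_a$.

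Thus the coefficients of $G$ and $M_{j,a}$ are polynomials in the entries of the $A_l$, the times, and the $(t_{k,a}-t_{k,b})^{-1}$. The compatibility conditions
$$\partial_{j,a}A-\partial_\lambda M_{j,a}+[M_{j,a},A]=0 \tag{4.3}$$
are therefore a closed finite system for the $A_l$. It is of the type introduced in [5], with a block-scalar leading term.

**Theorem 4.1.** *Fix a chamber.*

*(i) Problem W$(t)$ has a unique solution for every $t$ in the chamber outside a proper real-analytic subset. It is given by (3.4), where $\partial_\lambda\Phi_\pm=\Phi_\pm A$ and $A$ solves (4.3).*

*(ii) The matrices $A$ and $Z$ continue to meromorphic functions on the universal cover of $\mathcal T$.*

*Proof.* (i) Fix a small $\varepsilon>0$. For $a<b$, the leading term of $\xi_b-\xi_a$ has negative real part on exactly one of the rays $\arg\lambda=\pm\varepsilon$. Which one depends only on the chamber. The two resulting sets of pairs are both transitive. So for $\lambda>0$ we can factor $S=S^-S^+$, where $S^\pm$ lies in the unipotent group with the corresponding blocks.

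For a block of $S^+$, we have $\operatorname{Re}(\xi_b-\xi_a)\le-\delta|\lambda|$ for large $\lambda$ in the whole sector $0\le\varphi=\arg\lambda\le\varepsilon$. Indeed, the term $-(x_b-x_a)\lambda$ gives this bound, while
$$\operatorname{Re}(P_b-P_a)=-\sum_j\operatorname{Im}(t_{j,b}-t_{j,a})\,|\lambda|^j\sin j\varphi\le0,$$
since the ratios $\sin j\varphi/\sin k\varphi$ are bounded there. The same holds for $S^-$ below the axis.

Hence in $|\arg\lambda|\le\varepsilon$ we may replace $\Phi_\pm$ by $S^+\Phi_+=(S^-)^{-1}\Phi_-$ without changing the asymptotic condition. Do the same with $e^{-2\pi i\Theta}S$ on the negative axis. Then D$(t)$ becomes a Stokes problem with four rays.

This problem is the same for all $t$ in the chamber, and it is admissible in a complex neighbourhood of the chamber. It is solvable for small $t$ by the proof of Theorem 3.1. Lemma 4.1 and Proposition 3.1 now give (i).

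(ii) Every point of $\mathcal T$ lies in a ball on which the numbers $\operatorname{Re}(t_{k,a}e^{ik\varphi})$ are distinct, for a suitable $\varphi$. Suppose the solution $Z$ of some admissible Stokes problem is holomorphic near a point $t^*$ of this ball.

Apply (S) to $A(\lambda;t^*)$ with $\varphi_l=\varphi+\pi l/k$. The sectorial solutions have the form $K_l\lambda^{-B}Z(\lambda;t^*)$ with new constants $K_l$. Adjacent solutions have the same expansion near their common ray. So these $K_l$ define a Stokes problem that is admissible at $t^*$, and hence on the whole ball.

By Lemma 4.1, the new problem has a meromorphic solution on the ball. The old and new solutions agree at $t^*$, and both satisfy (4.3) and $\partial_{j,a}Z=ZM_{j,a}$. Hence they agree near $t^*$.

Cover a path in $\mathcal T$ by a chain of such balls, choosing the points $t^*$ in the overlaps and off the exceptional hypersurfaces. This continues $A$ and $Z$ along the path. The monodromy theorem completes the proof. $\square$

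**3. The tau-function.** Let $\operatorname{res}$ denote the coefficient of $\lambda^{-1}$. As in [5], put
$$H_{j,a}=\operatorname{res}\lambda^j\operatorname{tr}(E_aG'G^{-1}).$$
These functions are meromorphic on the universal cover of $\mathcal T$. By (3.5), they are also smooth for all small imaginary $t$.

**Proposition 4.1.** *The form $\sum H_{j,a}\,dt_{j,a}$ is closed, so it equals $d\log\tau$ locally off its poles. At $t=0$,*
$$H_{j,a}=-\frac1{j+1}\operatorname*{Res}_{z=x_a}\operatorname{tr}\tilde L^{(j+1)}dz,\qquad\tilde L^{(j+1)}=(\partial+L^0)^{j+1}1 . \tag{4.4}$$

With $\kappa$ restored, $\tilde L^{(j+1)}=L^{j+1}+O(\kappa)$. So the leading terms of (4.4) are, up to sign, the higher Hitchin integrals.

*Proof.* For an index $u=(j,a)$ write $N_u=\lambda^j\tilde E_a$. By (4.2),
$$\partial_vH_u=-\operatorname{res}\operatorname{tr}\big((N_u)_+(N_v)_-'\big).$$
The $N_u$ are simultaneously conjugate to diagonal polynomials, so $\operatorname{res}\operatorname{tr}(N_uN_v')=0$. Splitting this identity into its two parts and integrating by parts shows that $\partial_vH_u$ is symmetric in $u,v$.

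At $t=0$, (3.3) gives $H_{j,a}=-\operatorname{res}\lambda^j\operatorname{tr}\tilde E_a(X+B/\lambda)$. Since $\tilde E_a'=[\tilde E_a,A]$, the derivative of this trace is $-\lambda^{-2}\operatorname{tr}\tilde E_aB$. Therefore
$$H_{j,a}=-\frac1{j+1}\operatorname{res}\lambda^{j-1}\operatorname{tr}\big(E_a\,\Phi\tilde V\cdot V\Phi^{-1}\big),$$
where $\Phi$ is the formal solution of (3.3).

Let $\zeta=z-x_a$, $y_\alpha=c^\alpha Y^0$ and $\psi_\alpha=(Y^0)^{-1}c_\alpha$. Transform rows and columns term by term, by the respective rules
$$\frac{\zeta^s}{\Gamma(s+1)}\mapsto-ie^{-x_a\lambda}\lambda^{-s-1},\qquad\Gamma(s+1)\zeta^{-s-1}\mapsto ie^{x_a\lambda}\lambda^s .$$
These rules carry the residue pairing in $z$ to the residue pairing in $\lambda$.

Row $\alpha$ of $\Phi\tilde V$ is $\lambda$ times the transform of $y_\alpha$. The transform of $(z-X)^{-1}\tilde V\psi_\alpha$ solves the system adjoint to (3.3), and has the leading term of column $\alpha$ of $\Phi^{-1}$. By non-resonance it equals that column. Since $L^0\psi_\alpha=-\partial\psi_\alpha$, column $\alpha$ of $V\Phi^{-1}$ is $\lambda$ times the transform of $\psi_\alpha$. Hence
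$$H_{j,a}=-\frac1{j+1}\sum_{\alpha\in I_a}\operatorname*{Res}_{z=x_a}(\partial^{j+1}y_\alpha)\psi_\alpha\,dz .$$
The passive rows contribute no residue, so this is (4.4). $\square$

**4. The singularity at zero times.** The divergence in Theorem 3.1 might be attributed to the normalization of $Y$. In fact it persists for the finite system (4.3).

**Theorem 4.2.** *For every non-resonant system (2.3) and every $t\in\mathcal T$, the Taylor series of $A(\lambda;\varepsilon t)$ in $\varepsilon$ diverges.*

*Proof.* By continuity, (4.1) and (4.2) hold for all small imaginary times. They therefore hold for the Taylor series.

Suppose that the series for $A$ converges for $|\varepsilon|<\varepsilon_0$. By the recursion above, the series for all $G_l$ and for $M=\sum t_{j,a}M_{j,a}$ converge there too. The system
$$\partial_\lambda\Phi=\Phi A,\qquad\partial_\varepsilon\Phi=\Phi M$$
is then compatible and regular for $\lambda\ne0$, $|\varepsilon|<\varepsilon_0$. Its solutions are single-valued in $\varepsilon$.

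For $\varepsilon\ne0$, take a sectorial solution $\Phi$ from (S). The matrix $(\partial_\varepsilon\Phi-\Phi M)\Phi^{-1}$ is independent of $\lambda$. By (4.2), its conjugate by $\Gamma e^\xi\lambda^{-\Theta}$ is $O(\lambda^{-\infty})$. Each $e^{\xi_b-\xi_a}$ with $a\ne b$ grows somewhere in the sector, so this matrix vanishes. Thus $\Phi$ solves both equations.

Let $\varepsilon$ make $k$ clockwise turns. The sector turns through $2\pi$, while $\Phi$ returns to itself. Uniqueness in (S) gives
$$\Phi(e^{2\pi i}\lambda)=e^{-2\pi i\Theta}\Phi(\lambda).$$
But $A_{-1}$ is nilpotent, so the monodromy around $\lambda=0$ is unipotent. This contradicts $\theta_\alpha\notin\mathbf Z$. $\square$

## 5 Exact solutions in the scaling limit

**1. The generalized Hitchin equation.** Restore $\kappa$. The compatibility condition of (2.1) is the constraint [1, (3.22)]. Since $\tilde L^{(j+1)}-\tilde L^{(j)}L=j\kappa L^{j-1}\partial L+O(\kappa^2)$, its limit away from the poles is
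$$\bar\partial L+\sum_j\big(\partial\mu_j\,L^j+j\mu_jL^{j-1}\partial L\big)+[\bar L,L]=0 . \tag{5.1}$$
The equation printed in [1, (4.15)] contains the $\mu_j$, $j\ge2$, only in commutators. Taking the trace shows that it differs from this limit. We work with (5.1), in the transition form (2.2).

If $\kappa\partial_sY=P_a(\kappa\partial)Y$, the same computation gives in the limit
$$\partial_sL=P_a'(L)\,\partial L,\qquad0\le s\le1 . \tag{5.2}$$

Let $z$ be a simple function on $\Sigma$. Choose small discs $U_a$ around its critical points and the marked points, and let $\Sigma^\circ$ be the complement of slightly smaller discs. A *solution of the GHE* consists of:

- a rank $N$ holomorphic bundle on $\Sigma^\circ$, framed over the annuli $U_a\cap\Sigma^\circ$, with a holomorphic Higgs field $L\,dz$;
- matrices $L_a\,dz$ on $U_a$, holomorphic except for simple poles at the marked points, where the residues have prescribed eigenvalues $\theta_\alpha$.

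We require that (5.2) take $L_a$ to $L$ on each annulus. On the sphere, the gauge $\bar L=0$ means that the frames come from one frame on $\Sigma^\circ$. The times are now complex.

Equation (5.2) is solved by characteristics [14]. Suppose the eigenvalues of $L$ are simple. Let $\ell L=\lambda\ell$ and $\mathcal D=\partial_s-P_a'(\lambda)\partial$. Then (5.2) says that $\ell\,\mathcal DL=0$ for every such row $\ell$, that is,
$$(\mathcal D\ell)(L-\lambda)=(\mathcal D\lambda)\,\ell .$$
Multiplying by the right eigenvector shows that this is equivalent to $\mathcal D\lambda=0$ and $\mathcal D\ell\parallel\ell$. So the flow is the transport
$$(z,\lambda,[\ell])\mapsto(z-P_a'(\lambda),\lambda,[\ell]). \tag{5.3}$$

**2. Spectral curves.** Fix a Higgs field at $t=0$ with a smooth connected spectral curve $\mathcal C_0$ of genus $\hat g$. Assume that its eigenvalues are distinct and nonzero at the critical points and poles of $z$, and that the same holds for its residues. Take the discs $U_a$ so small that this persists on them.

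On $\mathcal C_0$, the eigenvalue $\lambda$ of $L$ has simple poles $q_\alpha$, with $N$ of them over the centre of each $U_a$. It has double zeros $\infty_l$ over the poles of $z$. Put $\theta_\alpha=0$ over the critical points.

Let $\mathcal B$ be the set of data $(\mathcal C,\lambda,z,t)$ of the following kind. The curve $\mathcal C$ has genus $\hat g$. The function $\lambda$ has poles $q_\alpha$ and double zeros $\infty_l$ as above. The meromorphic function $z$ has simple poles at the $\infty_l$, is regular away from the $\infty_l$ and $q_\alpha$, and satisfies
$$z=x_a-P_a'(\lambda)+\theta_\alpha/\lambda+O(\lambda^{-2})\qquad\text{at each }q_\alpha\text{ over }U_a . \tag{5.4}$$
These conditions are algebraic.

**Proposition 5.1.** *Near the initial point $\mathcal B$ is smooth. The times $t$ and the $\hat g$ periods $\oint z\,d\lambda$ over the $a$-cycles are coordinates on it.*

*Proof.* We follow the hodograph method [13]. Near each critical point of $\lambda$ other than the $\infty_l$, write the deformed covering as
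$$\lambda=v^e+u_{e-2}v^{e-2}+\dots+u_0 ,$$
where $e$ is the local degree. The $u_i$ are coordinates on the Hurwitz space.

Let $dS$ be the differential with given $a$-periods whose only poles are the $q_\alpha$, with the principal parts of $(x_a-P_a'(\lambda)+\theta_\alpha/\lambda)\,d\lambda$. It exists because $\sum\theta_\alpha=0$. The function $z=dS/d\lambda$ defines a point of $\mathcal B$ exactly when $d\lambda$ divides $dS$ near these critical points. This gives as many equations as there are coordinates $u_i$.

Let $\delta u$ lie in the kernel of the linearized equations, with $t$ and the periods fixed. The variation of $dS$ at fixed $\lambda$ has no poles at the $q_\alpha$. Near a critical point it equals $\delta z\,d\lambda-\delta\lambda\,dz$, with variations taken at fixed $v$, and this is holomorphic. Its $a$-periods vanish, so it is zero.

Since $\mathcal C_0$ is smooth, $dz\ne0$ at these points. Hence $v^{e-1}$ divides $\delta\lambda=\sum\delta u_iv^i$, and $\delta u=0$. The implicit function theorem applies. $\square$

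**3. Solutions of the GHE.** Take a point of $\mathcal B$ near the initial one. Away from the $q_\alpha$, the function $z$ lifts to a holomorphic map $\pi$ to $\Sigma$, close to the initial projection. It is an $N$-sheeted covering over $\Sigma^\circ$.

By (5.4), the function $z+P_a'(\lambda)-x_a$ vanishes at $q_\alpha$. The zero is simple over a marked point and double over a critical point. So $z+P_a'(\lambda)$ lifts to an isomorphism $\pi_\alpha$ from a disc around $q_\alpha$ onto $U_a$.

Let $\mathcal L$ be a line bundle on $\mathcal C$, and let $\ell=(\ell_1,\dots,\ell_N)$ be sections of $\mathcal L$ over these discs. For $N$ points $q^{(i)}$ put
$$\mathsf L=\hat\ell^{\,-1}\operatorname{diag}\big(\lambda(q^{(i)})\big)\,\hat\ell,\qquad\hat\ell_{il}=\ell_l(q^{(i)}). \tag{5.5}$$

**Theorem 5.1.** *(i) In any genus, the solutions of the GHE near the initial one are exactly the following. The bundle is $\pi_*\mathcal L$, framed by $\ell$, and $L$ is multiplication by $\lambda$. The matrices $L$ and $L_a$ are given by (5.5), where the $q^{(i)}$ are the preimages of a point under $\pi$ and under the $\pi_\alpha$ respectively.*

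*(ii) Let $g=0$, let $z$ be the usual coordinate, and let $\bar L=0$. Then, up to a constant change of frame,*
$$\ell_l(q)=\frac{\vartheta(q-\infty_l+\mathbf e)}{\vartheta(\mathbf e)\,\mathcal E(q,\infty_l)},\qquad l=1,\dots,N . \tag{5.6}$$
*Here $\vartheta$ and $\mathcal E$ are the theta-function and the prime form of $\mathcal C$, the difference $q-\infty_l$ is taken under the Abel map, and $\mathbf e\in\mathbf C^{\hat g}$.*

*(iii) In case (ii), let $\mathcal M$ be the phase space of tuples $(p_a)$ with the given eigenvalues and $\sum p_a=0$. Choose linear functions $\phi$ of the residues that are local coordinates on $\mathcal M$. Then the GHE has a unique formal solution in $t$ with the given initial value and with $\phi(\operatorname{Res}L_1,\dots,\operatorname{Res}L_n)$ constant. This series converges for small $t$, and its sum is algebraic in $z$ and $t$.*

*Proof.* (i) For such data, the eigenvalues and left eigenvectors of $L_a$ and $L$ correspond under (5.3), by the definition of $\pi_\alpha$. Condition (5.4) gives the required behaviour of $L_a\,dz$ at the centres of the discs. So we have a solution.

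Conversely, take a solution near the initial one. The spectral curve of $L$ over $\Sigma^\circ$ is smooth, and that of $L_a$ consists of $N$ discs. Glue them by (5.3) into a compact curve $\mathcal C$. The function $\lambda$ is global, and $z$ extends to the discs as $z\circ\pi_\alpha-P_a'(\lambda)$. This gives a point of $\mathcal B$ near the initial one. Since (5.3) preserves $[\ell]$, the cokernels of $L-\lambda$ and $L_a-\lambda$ glue into a line bundle $\mathcal L$. The images of the frame vectors are the sections $\ell_l$.

(ii) In this gauge the $\ell_l$ are global sections. At the initial point $\pi_*\mathcal L$ is trivial, so $\mathcal L(-\sum\infty_l)$ has degree $\hat g-1$ and no sections. This persists nearby. Hence $\dim H^0(\mathcal L)=N$, and the Szegő kernels (5.6) form a basis [18]. Conversely, by continuity, nearby bases give frames over $\Sigma^\circ$ and over the discs.

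(iii) By Proposition 5.1 and (ii), the solutions form a manifold $\mathcal S$, smooth over the space of times. A point of $\mathcal S$ is a point of $\mathcal B$, a line bundle, and a basis of its sections up to a common factor.

The variety $\mathcal M$ is smooth at the initial point, because an irreducible spectral curve makes the tuple $(p_a)$ irreducible. The fibre of $\mathcal S$ over $t=0$ maps holomorphically and bijectively, hence biholomorphically, onto a neighbourhood in $\mathcal M$. So $(t,\phi)$ are coordinates on $\mathcal S$, and fixing $\phi$ gives a solution holomorphic in $t$. The data defining $\mathcal S$, the functions $\phi$ and formula (5.5) are all algebraic. Therefore this solution is algebraic in $z$ and $t$.

Finally, consider the lowest order in which two formal solutions differ. In that order the differences of $L$ and of $L_a$ agree on the annuli. They form a rational matrix with simple poles, whose residues are tangent to the orbits and sum to zero. This is a tangent vector to $\mathcal M$ annihilated by $\phi$, so it vanishes. Hence the formal solution is the Taylor series of the algebraic one. $\square$
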